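\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\W{{\mathcal W}}
\newcommand{\fdem}{\hfill $\square$\medskip}
\newcommand{\dem}{\noindent{\bf Proof.} }

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{prop}[theo]{\textbf{Proposition}}
\newtheorem{defi}[theo]{\textbf{Definition}}
\newtheorem{ass}[theo]{\textbf{Assumption}}

\title{A short construction of travelling waves for a population structured by space and a phenotypical trait}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alfaro, Coville and Raoul proved that a nonlocal reaction-diffusion model for a population living in an environmental cline has travelling waves for all speeds $c\geq c^*$, and none for $0\leq c<c^*$. We give a short proof of their theorem, under the same assumptions and with the same conclusions. The waves come from a single fixed point argument. Their uniform bound is read at one maximum point, and their behavior at both ends, as well as the non existence of slow waves, follows from one ordinary differential inequality.
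\end{abstract}

\section{Introduction}\label{s:intro}

\subsection{Setting of the problem}

This note deals with invasion fronts for the nonlocal equation
\begin{equation}\label{model}
\partial_t n-\Delta_{x,y}n=\left(r(y-Bx\cdot e)-\int_\R k(y-Bx\cdot e,y'-Bx\cdot e)\,n(t,x,y')\,dy'\right)n,
\end{equation}
with $B\geq0$ and $e$ a unit vector of $\R^d$. The unknown $n(t,x,y)$ is the density of individuals located at $x\in\R^d$ and carrying the trait $y\in\R$. They move, mutate, and compete with all individuals at the same location. Growth is possible only for traits near $Bx\cdot e$, so the population has to adapt as it advances. Because of the integral term, solutions of \eqref{model} do not obey a comparison principle.

Travelling waves for \eqref{model} were constructed by Alfaro, Coville and Raoul \cite{ACR}. The analogous equation with local competition is treated by Berestycki and Chapuisat \cite{BC}. When $B=0$ and the kernel depends only on the trait of the competitor, Berestycki, Jin and Silvestre \cite{BJS} separate the variables and reduce the problem to the Fisher-KPP equation, which also gives uniqueness. For spreading in the Cauchy problem, see \cite{ABR}, \cite{Pel}. We know of no proof other than that of \cite{ACR} which covers all $B\geq0$ and general kernels, and our purpose is to provide a simpler one.

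\subsection{Assumptions and main result}

A travelling wave is a solution of the form $n(t,x,y)=u(x\cdot e-ct,\,y-Bx\cdot e)$. From now on $(x,z)\in\R^2$ denotes the argument of the profile $u$, and we set
$$
D:=B^2+1,\qquad \E u:=u_{xx}+Du_{zz}-2Bu_{xz},\qquad \K u(x,z):=\int_\R k(z,z')u(x,z')\,dz'.
$$
The profile has to solve
\begin{equation}\label{tw}
-\E u-cu_x=\left(r(z)-\K u\right)u\quad\text{ in }\R^2.
\end{equation}
The hypotheses are those of \cite{ACR}.

\begin{ass}[Growth and competition]\label{hyp}
The functions $r:\R\to\R$ and $k:\R^2\to\R$ are locally H\"older continuous, and for some positive constants $\delta$, $k^-$, $k^+$,
$$
r(z)\leq \frac1\delta-\delta z^2,\qquad k^-\leq k(z,z')\leq k^+\qquad\text{ for all }z,z'\in\R.
$$
\end{ass}

\begin{defi}[Principal eigenpair]\label{def:vp}
We let $\lambda$ be the lowest eigenvalue of $-D\frac{d^2}{dz^2}-r(z)$ in $L^2(\R)$, and $\Gamma\in C^2(\R)$ the corresponding eigenfunction:
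$$
-D\Gamma''-r\Gamma=\lambda\Gamma,\qquad \Gamma>0,\qquad \Gamma(0)=1.
$$
\end{defi}

This pair is written $(\lambda^0_\infty,\Gamma^0_\infty)$ in \cite{ACR}. We prove the following result, which is \cite[Theorem 1.4]{ACR}.

\begin{theo}[Travelling waves]\label{th:tw}
Suppose that $\lambda<0$, and let $c^*:=2\sqrt{-\lambda/D}$.
\begin{description}
\item $(i)$ For each $c\geq c^*$, equation \eqref{tw} has a positive solution $u\in C^2(\R^2)$ such that
\begin{equation}\label{bounds}
\nu\,\mathbf 1_{(-\infty,0]\times[-\nu,\nu]}(x,z)\leq u(x,z)\leq Ce^{-Kz^2}
\end{equation}
with positive constants $\nu$, $C$, $K$, and
\begin{equation}\label{limits}
\lim_{x\to+\infty}\|u(x,\cdot)\|_\infty=0,\qquad \lim_{x\to+\infty}\int_\R u(x,z)\,dz=0.
\end{equation}
If $c>c^*$, this solution also satisfies, for some $\mu<0$,
\begin{equation}\label{expo}
u(x,z)\leq e^{\mu\left(\sqrt D\,x+\frac B{\sqrt D}z\right)}\Gamma(z).
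\end{equation}
\item $(ii)$ Let $0\leq c<c^*$ and $\psi\in L^1(\R)$. No positive solution of \eqref{tw} satisfies both $u(x,z)\leq\psi(z)$ and $\liminf_{x\to+\infty}u(x,0)=0$.
\end{description}
\end{theo}

\subsection{Comments}

{\bf On the construction of waves.} In \cite{ACR} the wave of speed $c^*$ is obtained in rectangles by a topological degree argument, the speed being an unknown. This requires a priori bounds on the speed, the sliding method and a chain of homotopies. Faster waves need a second construction, whose subsolution degenerates as the rectangles grow in the trait direction.

We construct only the waves with $c>c^*$, and then let $c\downarrow c^*$. This scheme is classical. The use of Schauder's theorem between exponential barriers is found in \cite{BNPR} and \cite[Section 5]{ACR}, and the limit $c\downarrow c^*$ is used in \cite{HKNT} for the nonlocal Fisher-KPP equation and in \cite{Gir} for finitely many traits. What makes it short here is the barrier \eqref{barrier}. It contains a term that does not depend on the trait, and for this reason it works in a whole half-plane.

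\vskip 5pt
\noindent{\bf On the a priori bound.} The estimates of the mass, of the supremum and of the tails in \cite[subsection 3.3]{ACR} are replaced by Lemma \ref{lem:gauss}. At a maximum point of $u$ divided by a Gaussian weight, the equation bounds the mass $\int u\,dz$ from above, while a rescaled Harnack inequality bounds it from below by a multiple of $\sqrt u$. Local regularity is played against the mass in a similar spirit by Bouin and Calvez \cite{BouCal} and by Turanova \cite{Tur}, for bounded traits.

\vskip 5pt
\noindent{\bf On the behavior at infinity.} From \cite{ACR} we keep the idea of controlling $\K u$ by the Harnack inequality and the tails of $u$. We then project $u$ on an eigenfunction, as is done in \cite{BJS}. In our setting the variables do not separate. However, projecting on a Dirichlet eigenfunction along slanted segments still gives a differential \emph{inequality} wherever $u$ is small. Its elementary study replaces the four comparison arguments of \cite[Sections 4 and 5]{ACR} that locate the front and identify the minimal speed.

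\vskip 5pt
\noindent{\bf Organization of the paper.} Section \ref{s:prelim} collects the linear tools and a compactness lemma. In Section \ref{s:faster} we construct solutions for $c>c^*$ and bound them uniformly. Section \ref{s:infinity} describes the behavior of solutions as $x\to\pm\infty$, and Section \ref{s:minimal} concludes the proof. No result of \cite{ACR} is used.

\section{Preliminaries}\label{s:prelim}

We assume $\lambda<0$ throughout. With $Lu:=-\E u-cu_x-r(z)u$, equation \eqref{tw} reads $Lu+u\,\K u=0$. The shear $\hat u(s,z):=u(s-Bz/D,z)$ removes the mixed derivative:
\begin{equation}\label{shear}
\widehat{Lu}=-D^{-1}\hat u_{ss}-c\hat u_s-D\hat u_{zz}-r(z)\hat u.
\end{equation}

\subsection{On some classical results}

Let $\Omega\subset\R^2$ be a bounded domain and $\mathcal A=-a^{ij}\partial_{ij}+b\cdot\nabla+V$, where $(a^{ij})$ is a constant positive definite matrix and $b$, $V$ are bounded. The functions below belong to $W^{2,3}_{loc}(\Omega)$, which embeds compactly in $C^1_{loc}(\Omega)$. We use the following facts from \cite{GT}.
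\begin{description}
\item (T1) {\it Harnack inequality} (Corollary 8.21). If $u\geq0$ and $\mathcal Au=0$ in $\Omega$, then $\sup_{\Omega'}u\leq C\inf_{\Omega'}u$ for $\Omega'\Subset\Omega$.
\item (T2) {\it Interior estimate} (Theorem 9.11). For $\Omega'\Subset\Omega$, $\|u\|_{W^{2,3}(\Omega')}\leq C(\|u\|_{L^3(\Omega)}+\|\mathcal Au\|_{L^3(\Omega)})$.
\item (T3) {\it Maximum principle and solvability} (Theorems 9.1 and 9.15, Lemma 9.17). Let $V\geq0$. If $u\in C(\overline\Omega)$, $\mathcal Au\geq0$ in $\Omega$ and $u\geq0$ on $\partial\Omega$, then $u\geq0$. If $\Omega$ is a disc, $\mathcal A$ is an isomorphism from $W^{2,3}(\Omega)\cap W^{1,3}_0(\Omega)$ onto $L^3(\Omega)$.
\item (T4) {\it Schauder's theorem} (Corollary 11.2). A continuous map of a nonempty closed convex subset of a Banach space into itself, with precompact image, has a fixed point.
\end{description}
In (T1) and (T2), $C$ depends only on $\Omega$, $\Omega'$, $(a^{ij})$ and the bounds for $b$ and $V$.

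\subsection{On the exponential solutions}

Let $(\lambda_R,\Gamma_R)$ be the principal Dirichlet eigenpair of $-D\frac{d^2}{dz^2}-r$ on $(-R,R)$, with $\Gamma_R(0)=1$. As is well known from the Rayleigh formula, $\lambda_R\to\lambda$ and $\Gamma_R\to\Gamma$ locally uniformly as $R\to\infty$. We fix $\kappa:=\sqrt{\delta/(72D)}$.

\begin{lem}[Decay of $\Gamma$]\label{lem:Gamma}
There is $C>0$ such that $\Gamma(z)\leq Ce^{-3\kappa z^2}$.
\end{lem}

\dem The function $g:=e^{-3\kappa z^2}$ satisfies $Dg''\leq\frac\delta2z^2g$. Take $R$ so large that $\lambda_R<0$. At a maximum point $z\in(-R,R)$ of $\Gamma_R/g$ we have $\Gamma_R''/\Gamma_R\leq g''/g$, whence
$$
\delta z^2-\frac1\delta\leq-r(z)-\lambda_R\leq\frac\delta2z^2.
$$
The maximum is therefore reached in the fixed interval $|z|\leq\sqrt2/\delta$, and we let $R\to\infty$.\fdem

For $\alpha>0$, define
\begin{equation}\label{walpha}
w_\alpha(x,z):=e^{-\alpha(x+Bz/D)}\Gamma(z),\qquad\text{ so that }\quad w_\alpha(x,z)\leq C_\alpha e^{-\alpha x-2\kappa z^2}.
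\end{equation}
By \eqref{shear},
$$
Lw_\alpha=P(\alpha)w_\alpha,\qquad P(\alpha):=-\alpha^2/D+c\alpha+\lambda.
$$
When $c>c^*$, the polynomial $P$ has two distinct positive roots, with product $-\lambda D$. Hence the number $\alpha^*:=\sqrt{-\lambda D}$, which does not depend on $c$, lies strictly between them.

\subsection{Passing to the limit}

\begin{lem}[Compactness]\label{lem:compact}
Let $c_n\to c$, and let $\Omega_n$ be the disc of radius $n$ centered at the origin. Assume that $0\leq u_n\leq Ce^{C|x|-\kappa z^2}$ in $\R^2$, and that $u_n\in W^{2,3}_{loc}(\Omega_n)$ solves the equation in \eqref{tw} on $\Omega_n$, with speed $c_n$. Then a subsequence converges locally uniformly to a solution $u\in C^2(\R^2)$ of \eqref{tw}, and either $u>0$ or $u\equiv0$.
\end{lem}

\dem The functions $u_n$ and $\K u_n$ are locally bounded, uniformly in $n$. By (T2), a subsequence converges to some $u$, weakly in $W^{2,3}_{loc}$ and locally uniformly. By dominated convergence, $\K u_n\to\K u$ pointwise and $\K u$ is continuous. Thus $u\in W^{2,3}_{loc}(\R^2)$ solves \eqref{tw}, and the alternative follows from (T1).

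It remains to check that $u\in C^2$. This needs a little care, since Assumption \ref{hyp} gives no lower bound on $r$ at infinity and no uniform modulus of continuity for $k$. We first bound $u_x$ by the reflection argument of \cite[Section 3.4]{GT}. By \eqref{shear}, the function $v:=e^{cDs/2}\hat u$ solves
$$
\mathcal Av:=-D^{-1}v_{ss}-Dv_{zz}+\left(\tfrac1\delta-r(z)\right)v=\left(\tfrac1\delta-\tfrac{c^2D}4-\widehat{\K u}\right)v=:F.
$$
Fix $(s_0,z_0)$ and let $S$ be the maximum of $|v|+|F|$ on $\{|s-s_0|\leq1,\ |z-z_0|\leq1\}$. On the rectangle $\{0<s<1,\ |z-z_0|<1\}$, consider
$$
h:=v(s_0+s,z)-v(s_0-s,z),\qquad \bar h:=2S\left((z-z_0)^2+2D^2s(2-s)\right).
$$
Since $\frac1\delta-r(z)$ is nonnegative and independent of $s$, we have $|\mathcal Ah|\leq2S\leq\mathcal A\bar h$. Also $|h|\leq\bar h$ on the boundary, so $|h|\leq\bar h$ inside by (T3). Taking $z=z_0$ and $s\to0$ gives $|v_s(s_0,z_0)|\leq4D^2S$. It follows that $|u_x|\leq C'e^{C'|x|-\kappa z^2/2}$ for some $C'$.

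Consequently $\K u$, and then $(r-\K u)u$, are locally Lipschitz with respect to $x$. Applying (T2) to the difference quotients of $u$ in $x$, we get $u_x\in W^{2,3}_{loc}\subset C^1$. So $u_{xx}$ and $u_{xz}$ are continuous, and the equation shows that $u_{zz}$ is continuous too.\fdem

\section{Faster fronts ($c>c^*$)}\label{s:faster}

\subsection{Construction of a solution}

\begin{prop}[A solution below an exponential]\label{prop:exist}
Let $c>c^*$ and let $\alpha\in(0,\alpha^*)$ be the smaller root of $P$. Then \eqref{tw} has a solution $u\in C^2(\R^2)$ with $0<u\leq w_\alpha$.
\end{prop}

\dem Write $w:=w_\alpha$, so that $Lw=0$. For a constant $\Lambda\geq0$, the zeroth order coefficient of the operator $\phi\mapsto w^{-1}(L+\Lambda)(w\phi)$ is $\Lambda$. Hence the conclusions of (T3) hold for $L+\Lambda$.

\medskip
\noindent{\it The problem in a disc.} Let $\mathcal S:=\{v\in C(\overline{\Omega_n}):\,0\leq v\leq w\}$, each $v$ being extended by zero outside $\overline{\Omega_n}$, and let $\Lambda:=\sup_{\Omega_n}\K w$. For $v\in\mathcal S$, define $Tv\in W^{2,3}(\Omega_n)$ by
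$$
(L+\Lambda)Tv=(\Lambda-\K v)v\quad\text{ in }\Omega_n,\qquad Tv=w\quad\text{ on }\partial\Omega_n.
$$
The right-hand side lies between $0$ and $\Lambda w=(L+\Lambda)w$, so $Tv\in\mathcal S$. It also depends continuously on $v$ in the supremum norm. By (T3), $T$ is continuous and its image is bounded in $W^{2,3}(\Omega_n)$, hence precompact in $C(\overline{\Omega_n})$. Then (T4) provides $u_n\in\mathcal S$ with
$$
Lu_n+u_n\,\K u_n=0\quad\text{ in }\Omega_n,\qquad u_n=w\quad\text{ on }\partial\Omega_n.
$$

\noindent{\it A lower bound independent of $n$.} Let $\beta:=\min(2\alpha,\alpha^*)$, so that $\beta>\alpha$ and $P(\beta)>0$. Define
\begin{equation}\label{barrier}
W(x,z):=e^{-\beta x}+Nw_\beta(x,z).
\end{equation}
If the constant $N>0$ is large enough, then
$$
LW=\left(c\beta-\beta^2-r(z)+NP(\beta)w_\beta(0,z)\right)e^{-\beta x}\geq e^{-\beta x}\quad\text{ in }\R^2.
$$
Indeed $c\beta-\beta^2-r(z)\geq1$ outside a compact interval, and on this interval $w_\beta(0,\cdot)$ has a positive minimum. By \eqref{walpha}, there is $A>0$ such that $w\leq Ae^{-\alpha x}$ and $w\,\K w\leq Ae^{-2\alpha x}$. In the half-disc $\Omega_n\cap\{x>0\}$ we thus have
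$$
L(w-u_n)=u_n\,\K u_n\leq Ae^{-2\alpha x}\leq L(AW).
$$
Moreover $w-u_n=0$ on the arc, and $w-u_n\leq A\leq AW$ on the diameter $x=0$. The maximum principle yields $w-u_n\leq AW$ in the half-disc.

\medskip
\noindent{\it Conclusion.} Lemma \ref{lem:compact} gives a solution $u\in C^2(\R^2)$ with $0\leq u\leq w$ and
$$
u(x,0)\geq e^{-\alpha x}-A(1+N)e^{-\beta x}\quad\text{ for }x>0.
$$
The right-hand side is positive for large $x$, so $u>0$ everywhere.\fdem

\subsection{A priori estimate for $u$}

\begin{lem}[Uniform Gaussian bound]\label{lem:gauss}
For each $\bar c>c^*$ there is $\bar M>0$ such that, for all $c\in(c^*,\bar c]$, any solution given by Proposition \ref{prop:exist} satisfies $u(x,z)\leq\bar Me^{-\kappa z^2}$ in $\R^2$.
\end{lem}

\dem In this proof, $C$ denotes various constants that depend only on $B$, $r$, $k^\pm$ and $\bar c$. Fix $x_1\in\R$ and let
$$
\Phi(x,z):=\cosh\left(\alpha^*(x-x_1)\right)e^{-\kappa z^2}.
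$$
Since $4D\kappa^2=\delta/18$, we have
$$
-\frac{L\Phi}\Phi=(\alpha^*)^2+(c+4B\kappa z)\,\alpha^*\tanh\left(\alpha^*(x-x_1)\right)+D(4\kappa^2z^2-2\kappa)+r(z)\leq C-\frac\delta2z^2.
$$
By \eqref{walpha} and $\alpha<\alpha^*$, the ratio $u/\Phi$ tends to zero at infinity. It therefore reaches its maximum $t>0$ at some point $X_0=(x_0,z_0)$. The function $t\Phi-u$ has a zero minimum at $X_0$, so $tL\Phi\leq Lu=-t\Phi\,\K u$ there. In other words, $\K u(X_0)\leq C-\frac\delta2z_0^2$. As $k\geq k^-$, we obtain
\begin{equation}\label{atmax}
|z_0|\leq C,\qquad \int_\R u(x_0,z)\,dz\leq C.
\end{equation}

We claim that $M:=u(X_0)\leq C$, and we may assume $M\geq1$. In the strip $|x-x_0|\leq1$,
$$
u\leq M\,\frac{\Phi}{\Phi(X_0)}\leq CMe^{-\kappa z^2},\qquad\text{ and hence }\quad 0\leq\K u\leq CM.
$$
In the unit disc, the function $U(X):=u(X_0+X/\sqrt M)$ solves
$$
\E U+\frac c{\sqrt M}\,U_x+\frac{r-\K u}M\,U=0,
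$$
where $r-\K u$ is evaluated at $X_0+X/\sqrt M$. All the coefficients are bounded by $C$, so (T1) gives $U\geq M/C$ in the disc of radius $1/2$. Thus $u(x_0,\cdot)\geq M/C$ on an interval of length $1/\sqrt M$, and
$$
\int_\R u(x_0,z)\,dz\geq\frac{\sqrt M}C.
$$
Together with \eqref{atmax}, this proves the claim.

It follows that $t\leq Me^{\kappa z_0^2}\leq C$, so $u(x_1,z)\leq t\Phi(x_1,z)\leq Ce^{-\kappa z^2}$. Since $x_1$ is arbitrary, the lemma is proved.\fdem

\section{Behaviors as $x\to\pm\infty$}\label{s:infinity}

Fix $\bar c>0$ and a nonnegative $\psi\in L^1(\R)$. Let $\W$ be the set of pairs $(c,u)$ such that $0\leq c\leq\bar c$ and $u\in C^2(\R^2)$ is a positive solution of \eqref{tw} with $u(x,z)\leq\psi(z)$. The constants in this section are uniform over $\W$, unless otherwise stated.

Since $0\leq\K u\leq k^+\|\psi\|_{L^1}$, (T1) gives, for each $\ell>0$, a constant $C_\ell$ such that
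\begin{equation}\label{harnack}
C_\ell^{-1}u(s,0)\leq u(x,z)\leq C_\ell\,u(s,0)\quad\text{ whenever }|x-s|\leq\ell,\ |z|\leq\ell.
\end{equation}
In particular,
\begin{equation}\label{mass}
\int_\R u(x,z)\,dz\leq2\ell C_\ell\,u(s,0)+\int_{|z|>\ell}\psi(z)\,dz\quad\text{ whenever }|x-s|\leq\ell.
\end{equation}

\subsection{A differential inequality}

\begin{lem}[Reduction to one variable]\label{lem:proj}
Let $0<\gamma<-\lambda$. There are $\ep>0$ and $C>0$ such that, for every $(c,u)\in\W$, some function $p\in C^2(\R)$ satisfies $C^{-1}u(s,0)\leq p(s)\leq Cu(s,0)$ on $\R$ and
$$
D^{-1}p''+cp'+\gamma p\leq0\quad\text{ on }\{p\leq\ep\}.
$$
\end{lem}

\dem Choose $R$ with $-\lambda_R>\gamma$, and let
$$
p(s):=\int_{-R}^R\hat u(s,z)\,\Gamma_R(z)\,dz.
$$
As $B/D\leq1$, the two-sided bound on $p$ follows from \eqref{harnack} with $\ell=R$. Since $\hat u>0$, $\Gamma_R(\pm R)=0$ and $\Gamma_R'(R)\leq0\leq\Gamma_R'(-R)$, two integrations by parts give
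$$
\int_{-R}^R\left(D\hat u_{zz}+r\hat u\right)\Gamma_R\,dz=-\lambda_Rp-D\Big[\hat u\,\Gamma_R'\Big]_{-R}^R\geq-\lambda_Rp.
$$
Multiplying the equation, written with \eqref{shear}, by $\Gamma_R$ and integrating, we get
$$
D^{-1}p''+cp'-\lambda_Rp\leq qp,\qquad q(s):=k^+\sup_{|x-s|\leq R}\int_\R u(x,z)\,dz.
$$
For $\ell\geq R$, \eqref{mass} shows that $q\leq2k^+\ell C_\ell\,C\ep+k^+\int_{|z|>\ell}\psi$ on $\{p\leq\ep\}$. We take first $\ell$ large and then $\ep$ small, so that this is at most $-\lambda_R-\gamma$.\fdem

\begin{lem}[Study of the inequality]\label{lem:ode}
Let $\sigma\geq0$, $\omega>0$, $\ep>0$. Assume that $p\in C^2(\R)$ is positive, that $J:=\{p\leq\ep\}$ is nonempty, and that $p''+\sigma p'+\omega p\leq0$ on $J$. Then $J=[s_0,+\infty)$ for some $s_0\in\R$, $p(s)\to0$ as $s\to+\infty$, and $\sigma^2\geq4\omega$.
\end{lem}

\dem We first show that $p'<0$ on $J$. Note that $p''<0$ at every point of $J$ where $p'\geq0$. If $s_1$ is such a point, then $p'>0$ on a maximal interval $(s_2,s_1)$. This interval lies in $J$, so $p'$ is decreasing on it and cannot vanish at $s_2$. Hence $s_2=-\infty$, and $p$ is positive, increasing and concave on $(-\infty,s_1)$, which is impossible.

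It follows that $[s,+\infty)\subset J$ for every $s\in J$. On $J$, the function $E:=p'+\sigma p$ satisfies $E\leq\sigma\ep$ and $E'\leq-\omega p$. It is nonnegative, since otherwise $p'\leq E$ would eventually stay below a negative constant. Therefore
$$
\omega\int_Jp\leq\sigma\ep.
$$
As $p$ is positive and decreasing on $J$, this excludes $J=\R$ and forces $p(+\infty)=0$.

Last, $y:=-p'/p-\sigma/2$ satisfies $y'\geq y^2+\omega-\sigma^2/4$ on $J$. If $\omega>\sigma^2/4$, the derivative of $\arctan y$ is bounded below by a positive constant on a half-line, which is absurd.\fdem

\subsection{Consequences for the profiles}

\begin{prop}[Both ends of a profile]\label{prop:ends}
There is $\ep_0>0$ such that every $(c,u)\in\W$ has the following properties.
\begin{description}
\item $(a)$ $\liminf_{x\to-\infty}u(x,0)>\ep_0$, and the lower bound in \eqref{bounds} holds for some $\nu>0$ depending on $u$.
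\item $(b)$ If $u(x_1,0)\leq\ep_0$ for some $x_1$, then $u(x,0)\to0$ as $x\to+\infty$, and $c\geq c^*$. If in addition $\psi(z)\to0$ as $|z|\to\infty$, then \eqref{limits} holds.
\end{description}
\end{prop}

\dem Take $\ep$, $C$ and $p$ from Lemma \ref{lem:proj} with $\gamma=-\lambda/2$, and set $\ep_0:=\ep/(2C)$. We apply Lemma \ref{lem:ode} with $\sigma=cD$ and $\omega=\gamma D$.

Whether $J$ is empty or not, $p>\ep$ near $-\infty$, and there $u(\cdot,0)\geq2\ep_0$. Being continuous and positive, $u(\cdot,0)$ then has a positive infimum on $(-\infty,0]$, and \eqref{harnack} with $\ell=1$ completes the proof of $(a)$.

If $u(x_1,0)\leq\ep_0$, then $x_1\in J$. Hence $p$ and $u(\cdot,0)$ tend to zero at $+\infty$. Consequently, for \emph{every} $\gamma\in(0,-\lambda)$, the set $\{p\leq\ep\}$ of Lemma \ref{lem:proj} is nonempty, and Lemma \ref{lem:ode} gives $c^2\geq4\gamma/D$. Letting $\gamma\uparrow-\lambda$, we get $c\geq c^*$. Finally, \eqref{limits} follows by letting $x\to+\infty$ and then $\ell\to\infty$, in \eqref{mass} with $s=x$ and in the inequality $\|u(x,\cdot)\|_\infty\leq C_\ell\,u(x,0)+\sup_{|z|>\ell}\psi(z)$.\fdem

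\section{The minimal speed $c^*$ and the proof of Theorem \ref{th:tw}}\label{s:minimal}

\noindent{\bf Non existence for $0\leq c<c^*$.} A solution as in $(ii)$ would belong to the set $\W$ associated with $\psi$ and $\bar c=c^*$, and would satisfy $u(x_1,0)\leq\ep_0$ for some $x_1$. Proposition \ref{prop:ends} $(b)$ would then give $c\geq c^*$. This proves $(ii)$.

\medskip

To prove $(i)$, fix $c\geq c^*$ and let $\bar c:=c+1$. Take $\bar M$ from Lemma \ref{lem:gauss}, and let $\W$ and $\ep_0$ be associated with $\bar c$ and $\psi(z):=\bar Me^{-\kappa z^2}$. By Proposition \ref{prop:ends}, both \eqref{bounds} and \eqref{limits} hold for any $(c,u)\in\W$ such that $u(x_1,0)\leq\ep_0$ for some $x_1$.

\medskip

\noindent{\bf Existence for $c>c^*$.} Let $u$ be given by Proposition \ref{prop:exist}. Then $(c,u)\in\W$ by Lemma \ref{lem:gauss}, and $u(x,0)\leq e^{-\alpha x}\leq\ep_0$ for large $x$. Moreover, the inequality $u\leq w_\alpha$ is exactly \eqref{expo} with $\mu=-\alpha/\sqrt D$.

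\medskip

\noindent{\bf Existence for $c=c^*$.} Let $u_n$ be given by Proposition \ref{prop:exist} for the speed $c_n:=c^*+1/n$. By Lemma \ref{lem:gauss}, $(c_n,u_n)\in\W$. The function $u_n(\cdot,0)$ tends to zero at $+\infty$ and, by Proposition \ref{prop:ends} $(a)$, exceeds $\ep_0$ near $-\infty$. Since $\W$ is invariant under translations in $x$, we may assume that $u_n(0,0)=\ep_0$. Lemma \ref{lem:compact} now provides a limit $u$ with $u(0,0)=\ep_0$, so that $u>0$ and $(c^*,u)\in\W$. The theorem is proved.\fdem

\end{document}
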